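\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\newtheorem{teor}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Quest}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}^3}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\q}{\mathfrak{q}}

\begin{document}

\title[Monopoles and the hyperboloid model]{Monopoles, closed geodesics and the hyperboloid model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Lipnowski proved that on $23$ small hyperbolic three-manifolds the Seiberg-Witten equations have no irreducible solutions. We give a short proof of their theorem which uses no representation theory. In the hyperboloid model, the four coordinates of a coclosed eigenform are eigenfunctions of the scalar Laplacian. The trace formula for coclosed $1$-forms is therefore the difference of two scalar trace formulas, and it can be derived from scratch, with all its constants, in two pages. The numerical input, a finite sum over the length spectrum of each manifold, is the same as in the original proof and is quoted from it.
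\end{abstract}
\maketitle

Explicit information about the solutions of the Seiberg-Witten equations on a three-manifold is rare. For metrics of positive scalar curvature and for flat metrics it comes from the Weitzenb\"ock formula \cite{KM}. The first hyperbolic examples are due to Lin and Lipnowski \cite{LL}, who connected the equations to the lengths and holonomies of closed geodesics. Both ends of this connection belong to Riemannian geometry, but the route between them in \cite{LL} runs through harmonic analysis on $\mathrm{PGL}_2(\mathbb{C})$. This suggests the following.

\begin{Quest}
Can one pass from closed geodesics to the Seiberg-Witten equations by elementary differential geometry?
\end{Quest}

We show that one can, and so obtain a simpler proof of the main theorem of \cite{LL}.

\begin{teor}[Lin--Lipnowski]\label{main}
Let $Y$ be a manifold of the Hodgson-Weeks census \cite{HW} whose label appears in Table \ref{labels}, with its hyperbolic metric. For every spin$^c$ structure, neither the Seiberg-Witten equations on $Y$ nor their sufficiently small perturbations have an irreducible solution.
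\end{teor}

\begin{table}[h!]
\begin{tabular}{|cccccccccccc|}
\hline
0&2&3&8&12&13&14&15&16&22&25&28\\
29&30&31&32&33&39&40&42&44&46&49&\\
\hline
\end{tabular}
\medskip
\caption{Census labels of the $23$ manifolds.}\label{labels}
\end{table}

As in \cite{LL}, the theorem is computer-assisted, and takes as given the volumes and length spectra produced by SnapPy \cite{CDGW}. The evaluation of a finite sum over these data is the one thing we take from \cite{LL} without proof; we have not repeated it. It is stated in \S\ref{input}.

Throughout, $Y=\Gamma\backslash\Hy$ is a closed oriented hyperbolic three-manifold, and
\[
0\le t_1^2\le t_2^2\le\cdots\qquad (t_j\ge0)
\]
are the eigenvalues, with multiplicity, of the Hodge Laplacian on \emph{coclosed} $1$-forms. Harmonic forms are included, so $t_1>0$ if and only if $b_1(Y)=0$, and in that case $t_1^2$ is the first coexact eigenvalue $\lambda_1^*$. We keep the overall strategy of \cite{LL}, which has two analytic steps. The first is gauge-theoretic.

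\begin{teor}\label{gap}
If $t_1^2>2$, then for every spin$^c$ structure neither the Seiberg-Witten equations on $Y$ nor their sufficiently small perturbations have an irreducible solution.
\end{teor}

The second step is a trace formula. A non-trivial conjugacy class $[\gamma]$ of $\Gamma$ corresponds to an oriented closed geodesic. We write $\ell(\gamma)$ for its length, $\hol(\gamma)$ for its holonomy angle, and $\gamma_0$ for the primitive element of which $\gamma$ is a positive power. For an even compactly supported $C^2$ function $H:\R\to\R$, put $\widehat H(t)=\int H(r)e^{-irt}dr$ and
\begin{equation}\label{G}
G_Y(H)=\widehat H(0)+\frac{\vol(Y)}{\pi}\bigl(H(0)-H''(0)\bigr)+\sum_{[\gamma]\ne1}\frac{\ell(\gamma_0)\cos\hol(\gamma)}{\cosh\ell(\gamma)-\cos\hol(\gamma)}\,H(\ell(\gamma)).
\end{equation}
Only finitely many terms of the sum are non-zero.

\begin{teor}\label{trace}
If $H$ is even, smooth and compactly supported, then $\sum_j\widehat H(t_j)=G_Y(H)$.
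\end{teor}

Since $|1-e^{\ell+i\theta}|\,|1-e^{-\ell-i\theta}|=2(\cosh\ell-\cos\theta)$, this is the formula of \cite[Theorem 4]{LL}, and it is here that the main simplification occurs. The proof in \cite[Appendix B]{LL} uses the classification of the unitary representations of $\mathrm{PGL}_2(\mathbb C)$, their characters, the Plancherel formula, the lemmas of Matsushima and Kuga, and Bouaziz's characterization of orbital integrals; one constant is then determined from Weyl's law. The later treatments \cite{LL2} and \cite{BMP} are also set in representation theory, and earlier formulas for differential forms appear in \cite{Fried} and \cite{Mil}. We use only the Hodge decomposition, the Bochner formula and the trace of a smooth kernel. The idea is as follows.
\begin{itemize}
\item Regard $\Gamma$ as a group of linear maps of Minkowski space $\R^{3,1}$. The scalar trace formula for $\R^{3,1}$-valued functions weights a geodesic by $\tr\gamma=2\cos\hol(\gamma)+2\cosh\ell(\gamma)$.
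\item An $\R^{3,1}$-valued function is a vector field together with a function. Gradients and functions account for the term $2\cosh\ell(\gamma)$. What is left is the coclosed spectrum on one side and $2\cos\hol(\gamma)$ on the other.
\end{itemize}

The ingredients have a history. The computation in \S\ref{scalar} is Selberg's \cite{Sel}, and with non-unitary coefficients it is a special case of a formula of M\"uller \cite{Mul}, who also considers coefficients that extend to the isometry group. Shifting a spectral parameter by tensoring with a finite-dimensional representation is the idea behind the translation principle \cite{Zuc}. Treating tensor fields on hyperbolic space as ambient-valued functions is standard in physics, see for example \cite{CGP}. We are not aware of a previous derivation of Theorem \ref{trace} along these lines.

Theorem \ref{gap} is \cite[Theorem 3]{LL}, a refinement of \cite{Lin}. Our proof combines the same two integral formulas as those papers. We replace the coordinate computation of \cite{LL} by Parseval's identity in a four-dimensional real vector space, and we supply the details for perturbations.

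\vspace{0.3cm}
\textit{Plan of the paper.} Theorem \ref{gap} is proved in \S\ref{SW} and Theorem \ref{trace} in \S\ref{TF}; these sections are independent of each other. Theorem \ref{main} is deduced in \S\ref{small}, and \S\ref{limits} says what remains unchanged.

\section{The Seiberg-Witten equations and coclosed $1$-forms}\label{SW}

\subsection{Conventions}
We follow \cite{KM}. A spin$^c$ structure consists of a rank two hermitian bundle $S$ and a Clifford multiplication $\rho$. For an oriented orthonormal frame $e_1,e_2,e_3$, the endomorphisms $\rho_j=\rho(e_j)$ are skew-adjoint, anticommute, square to $-1$, and satisfy $\rho_1\rho_2\rho_3=1$. The equations for a spin$^c$ connection $B$ and a spinor $\Psi$ are
\begin{equation}\label{sweq}
\tfrac12\rho(F_{B^t})=(\Psi\Psi^*)_0,\qquad D_B\Psi=0,
\end{equation}
and a solution is irreducible if $\Psi\not\equiv0$. Note that $(\Psi\Psi^*)_0\Psi=\frac12|\Psi|^2\Psi$. On a hyperbolic three-manifold, the Weitzenb\"ock formula for spinors and the Bochner formula for the Hodge Laplacian $\Delta_1$ on $1$-forms read
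\begin{equation}\label{WB}
D_B^2=\nabla_B^*\nabla_B-\tfrac32+\tfrac12\rho(F_{B^t}),\qquad \Delta_1=\nabla^*\nabla-2.
\end{equation}
We write $(\cdot,\cdot)$ for the real part of the hermitian product, and $\nabla\psi$ for $\nabla_B\psi$.

\subsection{The estimate}
We allow a parameter $\kappa$ in the curvature equation. The value $\kappa=1$ gives \eqref{sweq}, while $\kappa=0$ will be needed for perturbations.

\begin{prop}\label{estimate}
Suppose that $\psi\not\equiv0$, $D_B\psi=0$ and $\frac12\rho(F_{B^t})=\kappa(\psi\psi^*)_0$ for a constant $\kappa\ge0$. Then $t_1^2\le2$.
\end{prop}

\begin{proof}
Define real $1$-forms by
\[
\xi(X)=(\psi,i\rho(X)\psi),\qquad \eta(X)=2(\nabla_X\psi,i\psi).
\]
As $i\rho$ is parallel and self-adjoint, $\nabla\xi$ has components $\nabla_j\xi_k=2(\nabla_j\psi,i\rho_k\psi)$.

The spinors $i\psi,\,i\rho_1\psi,\,i\rho_2\psi,\,i\rho_3\psi$ are pairwise orthogonal and have length $|\psi|$. Since $S$ has real rank four, every spinor $\varphi$ satisfies
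\[
|\psi|^2|\varphi|^2=(\varphi,i\psi)^2+\sum_k(\varphi,i\rho_k\psi)^2 .
\]
Taking $\varphi=\psi$, and then $\varphi=2\nabla_j\psi$ summed over $j$, gives
\begin{equation}\label{parseval}
|\xi|^2=|\psi|^4,\qquad 4|\psi|^2|\nabla\psi|^2=|\eta|^2+|\nabla\xi|^2 .
\end{equation}
Next we pair the Dirac equation with the same four spinors. It says that $\sum_j(\nabla_j\psi,\rho_j\varphi)=0$ for all $\varphi$. The choice $\varphi=i\psi$ gives $\sum_j\nabla_j\xi_j=0$. The choice $\varphi=i\rho_1\psi$, together with $\rho_2\rho_1=\rho_3$ and $\rho_3\rho_1=-\rho_2$, gives $-\eta_1+\nabla_2\xi_3-\nabla_3\xi_2=0$, and the other two choices give its cyclic permutations. Thus
\[
d^*\xi=0,\qquad *d\xi=\eta .
\]
By the Bochner formula, $\int|\nabla\xi|^2=\int(|d\xi|^2+2|\xi|^2)$, so \eqref{parseval} integrates to
\[
2\int|\psi|^2|\nabla\psi|^2=\int\bigl(|d\xi|^2+|\xi|^2\bigr).
\]
On the other hand, the Weitzenb\"ock formula gives $\nabla^*\nabla\psi=\frac12(3-\kappa|\psi|^2)\psi$. Pairing this with $2|\psi|^2\psi$ and integrating by parts,
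\[
2\int|\psi|^2|\nabla\psi|^2+\int\bigl|d|\psi|^2\bigr|^2=3\int|\xi|^2-\kappa\int|\psi|^6 .
\]
The last two displays show that $\int|d\xi|^2\le2\int|\xi|^2$. As $\xi$ is coclosed and not identically zero, $t_1^2\le2$.
\end{proof}

\subsection{Perturbations}
Perturbations are understood, as usual, to be elements $\q=(\q^0,\q^1)$ of a Banach space $\mathcal P$ of tame perturbations. The terms $\q^0(B,\Psi)$ and $\q^1(B,\Psi)$ are added to the curvature and Dirac equations respectively. Fix a large integer $k$. We use two general properties of $\mathcal P$, valid on any closed three-manifold \cite[\S11.6]{KM}:
\begin{enumerate}
\item[(P1)] $\q(B,\Psi)$ is linear in $\q$, gauge equivariant, and smooth as a map from the product of $\mathcal P$ and the $L^2_k$ configurations to $L^2_k$.
\item[(P2)] If $\q_n$ converges in $\mathcal P$ and $(B_n,\Psi_n)$ solves the equations perturbed by $\q_n$, then after gauge transformations a subsequence of $(B_n,\Psi_n)$ converges in $L^2_k$.
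\end{enumerate}

\begin{proof}[Proof of Theorem \ref{gap}]
Proposition \ref{estimate} with $\kappa=1$ shows that \eqref{sweq} has no irreducible solution. Suppose that there are perturbations $\q_n\to0$ with irreducible solutions $(B_n,\Psi_n)$. By (P2) we may assume that these converge in $L^2_k$ to a solution of \eqref{sweq}, which we may take to be smooth. The limit is reducible, so it has the form $(B,0)$ with $F_{B^t}=0$. By Proposition \ref{estimate} with $\kappa=0$, the elliptic operator $D_B$ is injective.

Equivariance under the constant gauge transformation $-1$ gives $\q_n^1(B_n,0)=0$. By (P1), the derivative of $\q^1(B,\Psi)$ in $\Psi$ is continuous in all three variables and vanishes at $\q=0$. The mean value inequality therefore gives $\|\q^1_n(B_n,\Psi_n)\|_{L^2_k}=o(1)\|\Psi_n\|_{L^2_k}$. Hence
\[
\|\Psi_n\|_{L^2_k}\le C\|D_B\Psi_n\|_{L^2_{k-1}}
=C\bigl\|(D_B-D_{B_n})\Psi_n-\q_n^1(B_n,\Psi_n)\bigr\|_{L^2_{k-1}}=o(1)\|\Psi_n\|_{L^2_k},
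\]
which is impossible because $\Psi_n\not\equiv0$.
\end{proof}

\begin{remark}
The injectivity of $D_B$ is derived in \cite[\S1]{LL2} from the absence of irreducible solutions, by a Floer-theoretic argument. Here the implication runs the other way. For perturbations in the presence of a spectral gap when $b_1>0$, see \cite{Lin2}.
\end{remark}

\section{The trace formula}\label{TF}

Let $\R^{3,1}$ carry the form $\langle x,y\rangle=x_1y_1+x_2y_2+x_3y_3-x_4y_4$. We use the model
\[
\Hy=\{x:\langle x,x\rangle=-1,\ x_4>0\},\qquad \cosh d(x,y)=-\langle x,y\rangle,\qquad \Gamma\subset \mathrm{SO}_0(3,1).
\]
An element $\gamma\neq1$ of $\Gamma$ is conjugate in $\mathrm{SO}_0(3,1)$ to the product of the rotation by $\hol(\gamma)$ in the $(x_1,x_2)$-plane and the boost by $\ell(\gamma)$ in the $(x_3,x_4)$-plane. In particular,
\begin{equation}\label{trgamma}
\tr\gamma=2\cos\hol(\gamma)+2\cosh\ell(\gamma).
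\end{equation}
The symbol $\Delta$ denotes the non-negative Laplacian on functions. It acts on maps $\Hy\to\R^N$ one coordinate at a time.

\subsection{The scalar formula}\label{scalar}
For $H$ even, smooth and compactly supported, set
\[
k_H(r)=-\frac{H'(r)}{2\pi\sinh r},\qquad (T_Hf)(x)=\int_{\Hy}k_H(d(x,y))f(y)\,dy .
\]
The function $k_H$ is even and smooth, so $k_H(d(x,y))$ is smooth on $\Hy\times\Hy$.

\begin{lemma}\label{spectral}
Let $W$ be a finite-dimensional $\Delta$-invariant space of smooth maps $\Hy\to\R^N$. Write the eigenvalues of $\Delta|_W$, with algebraic multiplicity, as $1+s_1^2,\dots,1+s_n^2$ with $s_i\in\mathbb C$. Then $T_H$ preserves $W$, and its trace on $W$ is $\sum_i\widehat H(s_i)$.
\end{lemma}

\begin{proof}
Put $A=(\Delta-1)|_W$ and fix $x\in\Hy$. Define $\Phi(r):W\to\R^N$ by letting $\Phi(r)f$ be $\sinh r$ times the average of $f$ over the sphere of radius $r$ about $x$. The radial part of $\Delta$ is $-\partial_r^2-2\coth r\,\partial_r$, so
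\[
\Phi''=-\Phi A,\qquad \Phi(0)=0,\qquad \Phi'(0)f=f(x).
\]
Hence $\Phi'(r)f=(\cos(r\sqrt A)f)(x)$, where the cosine is a power series in $A$. The sphere has area $4\pi\sinh^2r$, and so
\[
(T_Hf)(x)=-2\int_0^\infty H'(r)\,\Phi(r)f\,dr=2\int_0^\infty H(r)\,\bigl(\cos(r\sqrt A)f\bigr)(x)\,dr .
\]
Thus $T_H|_W=2\int_0^\infty H(r)\cos(r\sqrt A)\,dr$, and $\cos(r\sqrt A)$ has trace $\sum_i\cos(rs_i)$.
\end{proof}

Let $\chi:\Gamma\to \mathrm{GL}_N(\R)$ be a homomorphism. The maps $f:\Hy\to\R^N$ with $f(\gamma x)=\chi(\gamma)f(x)$ are the sections of a flat bundle on $Y$, and $T_H$ preserves them. If $F$ is a fundamental domain for $\Gamma$, then on such maps
\[
(T_Hf)(x)=\int_F\sum_{\gamma\in\Gamma}k_H(d(x,\gamma y))\,\chi(\gamma)f(y)\,dy,
\]
where the sum is locally finite. So $T_H$ is an operator with smooth kernel on the closed manifold $Y$. For any fibre metric, such an operator is of trace class on $L^2$, and its trace is the integral of the pointwise trace of the kernel along the diagonal (see for instance \cite[Proposition 2.5]{Mul}). We denote this trace by $\Tr_\chi T_H$.

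\begin{lemma}\label{geometric}
We have
\[
\Tr_\chi T_H=-N\,\frac{\vol(Y)}{2\pi}H''(0)+\sum_{[\gamma]\ne1}\frac{\ell(\gamma_0)\tr\chi(\gamma)}{2(\cosh\ell(\gamma)-\cos\hol(\gamma))}\,H(\ell(\gamma)).
\]
\end{lemma}

\begin{proof}
The trace equals $\sum_\gamma\tr\chi(\gamma)\int_Fk_H(d(x,\gamma x))\,dx$. The identity element contributes $N\vol(Y)k_H(0)$, and $k_H(0)=-H''(0)/2\pi$.

The centralizer of $\gamma\ne1$ in $\Gamma$ is $\langle\gamma_0\rangle$. The conjugates $\delta^{-1}\gamma\delta$, for $\delta\in\langle\gamma_0\rangle\backslash\Gamma$, therefore contribute in total
\[
\tr\chi(\gamma)\int_{\langle\gamma_0\rangle\backslash\Hy}k_H(d(x,\gamma x))\,dx .
\]
Write $\ell=\ell(\gamma)$ and $\theta=\hol(\gamma)$. Put $\gamma$ in the normal form above, and use the coordinates
\[
x=(\sinh a\cos\phi,\ \sinh a\sin\phi,\ \cosh a\sinh z,\ \cosh a\cosh z),\qquad a\ge0 .
\]
The volume element is $\sinh a\cosh a\,da\,d\phi\,dz$, and $0\le z<\ell(\gamma_0)$ is a fundamental domain for $\langle\gamma_0\rangle$. The displacement $r=d(x,\gamma x)$ satisfies
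\[
\cosh r=\cosh\ell\cosh^2a-\cos\theta\sinh^2a,
\]
so that $\sinh r\,dr=2(\cosh\ell-\cos\theta)\sinh a\cosh a\,da$. The integral is thus
\[
\frac{2\pi\,\ell(\gamma_0)}{2(\cosh\ell-\cos\theta)}\int_\ell^\infty k_H(r)\sinh r\,dr=\frac{\ell(\gamma_0)H(\ell)}{2(\cosh\ell-\cos\theta)} .\qedhere
\]
\end{proof}

\subsection{Vector fields as $\R^{3,1}$-valued functions}
We now take $\chi$ to be the inclusion $\iota:\Gamma\to\mathrm{SO}_0(3,1)$. Since $\R^{3,1}=T_x\Hy\oplus\R x$, an equivariant map $\Hy\to\R^{3,1}$ is uniquely of the form $V+ux$, where $V$ and $u$ are the lifts of a vector field and a function on $Y$. We give the bundle the fibre metric $|V|^2+u^2$, and we identify vector fields with $1$-forms.

\begin{lemma}\label{ambient}
As maps $\Hy\to\R^{3,1}$,
\[
\Delta V=\Delta_1V+V-2(\dv V)\,x,\qquad \Delta(ux)=-2\nabla u+(\Delta u-3u)\,x .
\]
\end{lemma}

\begin{proof}
Let $\partial_X$ be the ordinary derivative of an $\R^{3,1}$-valued map in a tangent direction $X$. Then $\partial_Xx=X$, and differentiating $\langle V,x\rangle=0$ gives $\partial_XV=\nabla_XV+\langle X,V\rangle x$. Choose an orthonormal frame with $\nabla e_j=0$ at a given point. At that point $\Delta=-\sum_j\partial_j^2$, and
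\begin{align*}
\partial_j^2V&=\nabla_j\nabla_jV+2\langle e_j,\nabla_jV\rangle x+\langle e_j,V\rangle e_j,\\
\partial_j^2(ux)&=(\partial_j^2u)\,x+2(\partial_ju)\,e_j+ux .
\end{align*}
Sum over $j$, and use $\nabla^*\nabla=\Delta_1+2$ from \eqref{WB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
Let $V_j$ be an orthonormal basis of coclosed eigenforms, with $\Delta_1V_j=t_j^2V_j$. Let $u_0,u_1,\dots$ be an orthonormal basis of eigenfunctions on $Y$, with eigenvalues $\mu_n=1+r_n^2$, where $r_n\in\mathbb C$. Here $u_0$ is constant and $r_0=i$. By the Hodge decomposition, the space of $L^2$ sections is the orthogonal Hilbert sum of the lines $\R V_j$ and the spaces
\[
W_n=\mathrm{span}(\nabla u_n,\ u_nx),\qquad n\ge0 .
\]
Lemma \ref{ambient} shows that each summand is $\Delta$-invariant, and Lemma \ref{spectral} gives the trace of $T_H$ on it.
\begin{itemize}
\item Since $\dv V_j=0$, we have $\Delta V_j=(1+t_j^2)V_j$. The trace is $\widehat H(t_j)$.
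\item For $n\ge1$ we have $\Delta_1\nabla u_n=\mu_n\nabla u_n$ and $\dv\nabla u_n=-\mu_nu_n$. So $\Delta$ acts on $W_n$ by the matrix
\[
\begin{pmatrix}\mu_n+1&-2\\ 2\mu_n&\mu_n-3\end{pmatrix},
\]
which has trace $2r_n^2$ and determinant $r_n^4+4r_n^2$. Its eigenvalues are $r_n^2\pm2ir_n=1+(r_n\pm i)^2$. The trace of $T_H$ is $\widehat H(r_n+i)+\widehat H(r_n-i)$.
\item The space $W_0$ is the line spanned by $x$, and $\Delta x=-3x=(1+(2i)^2)x$. The trace is $\widehat H(2i)=\widehat H(r_0+i)+\widehat H(r_0-i)-\widehat H(0)$.
\end{itemize}
Now let $L(r)=2\cosh r\cdot H(r)$, so that $\widehat L(t)=\widehat H(t+i)+\widehat H(t-i)$. For the trivial one-dimensional representation $\mathbf 1$, Lemma \ref{spectral} gives $\Tr_{\mathbf 1}T_L=\sum_{n\ge0}\widehat L(r_n)$. All these series converge absolutely, because the operators are of trace class. Adding up, we find
\[
\sum_j\widehat H(t_j)=\widehat H(0)+\Tr_\iota T_H-\Tr_{\mathbf 1}T_L .
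\]
Apply Lemma \ref{geometric} to both traces. As $L''(0)=2H(0)+2H''(0)$, the volume terms combine to
\[
\frac{\vol(Y)}{2\pi}\bigl(-4H''(0)+L''(0)\bigr)=\frac{\vol(Y)}{\pi}\bigl(H(0)-H''(0)\bigr).
\]
For each geodesic, \eqref{trgamma} gives $\tr\gamma\cdot H(\ell(\gamma))-L(\ell(\gamma))=2\cos\hol(\gamma)\,H(\ell(\gamma))$. The result is \eqref{G}.
\end{proof}

\section{Ruling out small eigenvalues}\label{small}

\subsection{Positive test functions}
As in \cite{BS} and \cite{LL}, we discard all but one term of the spectral sum. Doing so first also makes it easy to weaken the smoothness assumption, and the Sobolev estimates of \cite[Appendix C]{LL} are not needed.

\begin{cor}\label{positive}
If $H$ is even, $C^2$ and compactly supported, and $\widehat H\ge0$ on $\R$, then $\widehat H(t_1)\le G_Y(H)$.
\end{cor}

\begin{proof}
For smooth $H$ this is immediate from Theorem \ref{trace}. In general, convolve $H$ with even mollifiers having non-negative Fourier transform. The resulting smooth functions converge to $H$ in $C^2$ and have uniformly bounded supports, so both sides of the inequality converge.
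\end{proof}

\subsection{The numerical input}\label{input}
Let $\beta(x)=e^{-1/(1-x^2)}$ for $|x|<1$ and $\beta(x)=0$ otherwise. Following \cite{LL}, put
\[
H_0(r)=\tfrac25(\beta*\beta)(2r/5),\qquad\text{so that}\qquad \widehat{H_0}(t)=\widehat\beta(5t/2)^2\ge0 .
\]
The function $H_0$ is supported in $[-5,5]$. So $G_Y(H_0)$ is an explicit finite expression in the volume of $Y$ and the complex lengths of its geodesics of length at most $5$. Lin and Lipnowski evaluated it on SnapPy's data \cite[\S3.1]{LL}, and found that
\begin{equation}\label{numerics}
G_Y(H_0)<0.017\qquad\text{for every $Y$ in Table \ref{labels}.}
\end{equation}
They report this number as the value of the spectral sum, but what is computed is the right side of \eqref{G}. Thus \eqref{numerics} is a statement about the length spectrum alone.

\begin{proof}[Proof of Theorem \ref{main}]
We first check that $\widehat{H_0}>0.017$ on $[0,\sqrt2]$. The moments $m_n=\int x^n\beta(x)\,dx$ satisfy
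\[
m_0>0.44399,\qquad m_2<0.07021,\qquad m_4>0.02352,\qquad m_6<0.01025 .
\]
Put $s=(5t/2)^2\in[0,12.5]$. Since $\cos z\ge1-z^2/2+z^4/24-z^6/720$ for all real $z$,
\[
\widehat\beta(5t/2)\ge0.44399-\frac{0.07021}{2}s+\frac{0.02352}{24}s^2-\frac{0.01025}{720}s^3 .
\]
The right side decreases on $[0,12.5]$ and exceeds $0.1304$ at $s=12.5$. As $0.1304^2>0.017$, the claim follows.

By Corollary \ref{positive} and \eqref{numerics}, $\widehat{H_0}(t_1)<0.017$. Therefore $t_1>\sqrt2$, and Theorem \ref{gap} applies.
\end{proof}

\begin{remark}
A second computation \cite[\S4.2]{LL}, based on the method of \cite{BS}, can be used in place of \eqref{numerics}. For each $Y$ in Table \ref{labels} and each $t\in[0,\sqrt2]$, it produces an even $C^2$ cubic spline $H$, supported in $[-6.5,6.5]$, with $\widehat H\ge0$ and $G_Y(H)<\widehat H(t)$. Corollary \ref{positive} then shows that $t_1\ne t$.
\end{remark}

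\section{Limitations}\label{limits}

The argument above shortens the analytic part of the proof of Theorem \ref{main}. It does not remove the computer from the proof, and the numerical input has the same status as in \cite{LL}, where the length spectra were computed to high accuracy but without interval arithmetic.

It seems unlikely that volume and injectivity radius could replace the length spectrum. As observed in \cite{LL}, both quantities are nearly the same for the census manifolds $0$ and $1$, and yet the second has irreducible solutions. We do not know a proof of $t_1^2>2$ for all $23$ manifolds that avoids a finite computation.

\end{document}
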